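\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Expect}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}_N}
\newcommand{\trap}{\mathcal{T}}

\title[A short proof that local walks find a pure Nash equilibrium]{A short proof that local walks find a Pure Nash Equilibrium in large random games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a game in which each of $N$ players has two actions and the payoffs are independent and identically distributed, with ties occurring with probability $\alpha\in(0,1)$. Best Response Dynamics (BRD) is a random walk on the hypercube of strategy profiles, and it ends either at a Pure Nash Equilibrium (PNE) or in a trap. Collevecchio, Nguyen and Zhong proved that, with high probability, BRD and many other nearest-neighbour walks reach a PNE before any trap. We give a short, self-contained proof of their theorem, with an explicit bound on the probability of failure. It rests on one observation: a walk can be absorbed only once, and this limits the expected number of vertices it comes close to. No result from percolation theory is needed.
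\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
A Pure Nash Equilibrium (PNE) is a strategy profile at which no player gains by changing action alone. A game need not have one, and when it does, players who take turns to improve their payoffs may never find it. Random games show how typical these failures are. For $N$ players with two actions each, i.i.d.\ payoffs and tie probability $\alpha$, there are two basic questions.

$\bullet$ \textit{Are there PNEs to be found?} For $\alpha=0$ their number is asymptotically Poisson with mean one; see \cite{RS}. For $\alpha\in(0,1)$ it is concentrated around $(1+\alpha)^N$; see \cite{ACSZ}.

$\bullet$ \textit{Do simple dynamics find them?} The obstacle is a \emph{trap}, or sink equilibrium \cite{GMV}: a set of profiles within which profitable deviations cycle forever.
\begin{itemize}
\item[i.] For $0<\alpha<2^{3/4}-1$, Amiet, Collevecchio, Scarsini and Zhong \cite{ACSZ} showed that Best Response Dynamics (BRD) converges to a PNE with high probability. In this range there are typically no traps.
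\item[ii.] For every $\alpha\in(0,1)$, Collevecchio, Nguyen and Zhong \cite{CNZ} showed that each walk in a large class, which includes BRD, reaches a PNE before any trap with high probability.
\end{itemize}
The purpose of this paper is to prove the second result, in full, by two short lemmas on the walk and two first-moment bounds on traps.

\subsection{Further background}
The closest work is \cite{CNZ}, which contains the only earlier proof known to us. That proof couples the game with bond percolation and applies the structure theorems of McDiarmid, Scott and Withers \cite{MSW}, together with the central limit theorem of \cite{ACSZ}. It then groups PNEs and traps into clusters, prolongs the walk beyond absorption, and controls the conditional law of each new cluster that the walk meets. None of these steps is needed here.

We keep two ideas from \cite{CNZ}. A walk knows nothing about a region until it comes near it, and a trap is exponentially rarer than a PNE because it has at least four vertices. Our bound on small traps, which counts connected sets and applies Harper's inequality \cite{Harper}, is a standard device in hypercube percolation; see Krivelevich's exposition \cite{Kri} of the results of \cite{AKS,BKL}. The new ingredient is Lemma~\ref{le:range}, and its use against both small and large traps.

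For games without ties, the role of the order of play is studied in \cite{Heinrich}, and the connectivity of the best-response graph in \cite{JSST}.

\subsection{Basic concepts from Game Theory}
Let $N\ge2$. The strategy profiles form the hypercube $\V=\{0,1\}^N$, with Hamming distance $d$, and we write $x\sim y$ if $d(x,y)=1$. Player $i$ has payoff function $g_i\colon\V\to\mathbb R$. If $x$ and $y$ differ in coordinate $i$ only, we draw an \emph{arrow} $x\to y$ when $g_i(x)<g_i(y)$. Thus each edge is in one of three \emph{states}: it carries an arrow in one of the two directions, or it is a tie.

\begin{definition}
A vertex is a \emph{PNE} if no arrow leaves it. A set $S\subseteq\V$ with $|S|\ge4$ is a \emph{trap} if no arrow leaves $S$ and there is a directed path within $S$ from each of its vertices to each other.
\end{definition}

Distinct traps are disjoint. We write $\trap(x)$ for the trap containing $x$, and set $\trap(x)=\emptyset$ if there is none.

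From every vertex, some directed path leads to a PNE or a trap. Indeed, the accessible vertices include a strongly connected component that no arrow leaves. This component is either a single vertex or contains a directed cycle, and cycles in the hypercube have length at least four.

\subsection{Random games}
Let the payoffs $g_i(x)$ be i.i.d., let $\alpha$ be the probability that two of them coincide, and set
\[
\beta:=\frac{1-\alpha}{2},\qquad p:=1-\beta=\frac{1+\alpha}{2}.
\]
Different edges involve different payoffs, so their states are independent. Each possible arrow is present with probability $\beta$ and absent with probability $p$. In particular, a given vertex is a PNE with probability $p^N$.

Let $H$ denote the collection of all edge states. For a walk $\mathbf X=(X_t)_{t\ge0}$ on $\V$, we write $P_H$ for its law given $H$ (the quenched law) and $\Prob$ for the joint law of $H$ and $\mathbf X$ (the annealed law).

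\subsection{Main result}
We consider the following walks, where $\kappa\in(0,1]$ may depend on $N$.

\begin{assumption}\label{assump}
Under $P_H$, the walk $\mathbf X$ is a Markov chain started at a deterministic vertex $x_0$, and its transition probabilities $\pi_H(x,y)$ satisfy:
\begin{itemize}
\item[(a)] the walk stays put at a PNE, and moves to a neighbour from any other vertex;
\item[(b)] $\pi_H(x,y)\ge\kappa$ whenever $x\to y$;
\item[(c)] $\pi_H(x,\cdot)$ depends only on the states of the edges incident to $x$.
\end{itemize}
\end{assumption}

The class studied in \cite{CNZ} is the case $x_0=(0,\dots,0)$ and $\kappa=\kappa_1N^{-\kappa_2}$, with positive constants $\kappa_1,\kappa_2$. Such a walk may cross ties and move against arrows, so it may also leave a trap.

\begin{example}\label{ex:BRD}
BRD follows a uniformly chosen arrow out of its current position, if there is one. It satisfies Assumption~\ref{assump} with $\kappa=1/N$, from any starting vertex. So does the simple random walk stopped at the first PNE.
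\end{example}

Let $\tau^{(N)}$ and $\xi^{(N)}$ be the first times at which $\mathbf X$ is at a PNE and in a trap, respectively, with $\inf\emptyset=\infty$. As in \cite{CNZ}, a sequence of events holds \emph{with high probability} (w.h.p.) if the probabilities of their complements are summable in $N$.

\begin{theorem}\label{th:main}
Let $\alpha\in(0,1)$. For all $N$ larger than a constant depending only on $\alpha$, every walk satisfying Assumption~\ref{assump} obeys
\begin{equation}\label{eq:main}
\Prob\big(\tau^{(N)}\ge\xi^{(N)}\big)\le
\frac{2N^6p^{3N-8}}{\beta\kappa}+\frac{N4^{\sqrt N}}{\beta(1+\alpha)^N}.
\end{equation}
In particular, if $\kappa=\kappa_1N^{-\kappa_2}$, then $\tau^{(N)}<\xi^{(N)}$ w.h.p. Under any coupling of the games and walks, almost surely $\tau^{(N)}<\xi^{(N)}$ for all large $N$.
\end{theorem}

\begin{remark}
The last two assertions are the main theorem of \cite{CNZ}. The bound \eqref{eq:main} shows that they persist for $\kappa$ as small as $p^{cN}$, for any fixed $c<3$.
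\end{remark}

\subsection{Strategy of the proof}
Say that the walk \emph{approaches} a set if it comes within distance one of it. Up to that moment, the edges incident to the set have had no influence on the walk (Lemma~\ref{le:fresh}). Each vertex approached therefore absorbs the walk with probability about $p^N$. Since absorption happens at most once, the walk approaches only about $p^{-N}$ vertices on average (Lemma~\ref{le:range}). Here ``about'' hides polynomial factors.

We use this bound twice. BRD started in a trap visits all of it, so a trap with nearly $2^N$ vertices is unlikely to exist (Lemma~\ref{le:large}). A given vertex lies in a smaller trap with probability at most about $p^{4N}$ (Lemma~\ref{le:small}), so the walk meets such a trap with probability at most about $p^{-N}p^{4N}$ (Section~\ref{se:proof}).

\section{Walks and traps on the randomly oriented hypercube}

Throughout, $\alpha\in(0,1)$ and $\mathbf X$ satisfies Assumption~\ref{assump}.

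\subsection{The vertices approached by the walk}
For a deterministic nonempty set $S\subseteq\V$, let
\[
T_S:=\inf\{t\ge0: d(X_t,S)\le1\},
\]
and write $T_v$ for $T_{\{v\}}$. The first lemma says that whether and where the walk approaches $S$ is independent of the edges incident to $S$.

\begin{lemma}\label{le:fresh}
Let $A$ be an event determined by the states of the edges with at least one endpoint in $S$. Then, for every $u\in\V$,
\[
\Prob(A,\ T_S<\infty,\ X_{T_S}=u)=\Prob(A)\,\Prob(T_S<\infty,\ X_{T_S}=u).
\]
\end{lemma}

\begin{proof}
The quenched probability $P_H(T_S<\infty,\ X_{T_S}=u)$ is the sum of $\prod_{s<t}\pi_H(x_s,x_{s+1})$ over all finite sequences $x_0,\dots,x_t$ that end at $u$ and first come within distance one of $S$ at their last term. For $s<t$, no edge incident to $x_s$ has an endpoint in $S$. By (c), the sum is therefore a function of the edges with no endpoint in $S$, and so it is independent of $A$. Multiply it by $\mathbf 1_A$ and take expectations.
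\end{proof}

The next lemma is the key step. It bounds the expected number of vertices that the walk ever approaches.

\begin{lemma}\label{le:range}
We have
\[
\sum_{v\in\V}\Prob(T_v<\infty)\le\frac{1}{\beta\kappa p^{N}}.
\]
\end{lemma}

\begin{proof}
Let $B_v$ be the event that $v$ is a PNE and the walk visits it. By (a), the events $B_v$ are disjoint, so it suffices to show that
\begin{equation}\label{eq:absorb}
\Prob(B_v)\ge\beta\kappa p^N\,\Prob(T_v<\infty).
\end{equation}
This holds for $v=x_0$, since $\Prob(B_{x_0})=p^N$. If $v\ne x_0$ and $T_v<\infty$, then $X_{T_v}$ is a neighbour of $v$. For $u\sim v$, let $A_u$ be the event that $v$ is a PNE and $u\to v$. It is determined by the edges incident to $v$ and has probability $\beta p^{N-1}$. On $A_u$, a walk at $u$ steps to $v$ with probability at least $\kappa$, by (b). The strong Markov property under $P_H$, followed by Lemma~\ref{le:fresh}, gives
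\[
\Prob(B_v)\ge\kappa\sum_{u\sim v}\Prob(A_u,\ T_v<\infty,\ X_{T_v}=u)
=\kappa\beta p^{N-1}\,\Prob(T_v<\infty).
\]
This implies \eqref{eq:absorb}.
\end{proof}

\subsection{Large and small traps}
Set $K:=2^{N-\sqrt N}$. Call a trap \emph{large} if it has more than $K$ vertices, and \emph{small} otherwise. Applying Lemma~\ref{le:range} to BRD rules out large traps.

\begin{lemma}\label{le:large}
We have
\[
\Prob(\text{there is a large trap})\le\frac{N4^{\sqrt N}}{\beta(1+\alpha)^N}.
\]
\end{lemma}

\begin{proof}
Fix $x\in\V$ and run BRD from $x$. If $x$ lies in a trap, then under $P_H$ this walk is an irreducible Markov chain on the finite set $\trap(x)$, so it almost surely visits every vertex of $\trap(x)$. Lemma~\ref{le:range} with $\kappa=1/N$ thus yields $\Expect|\trap(x)|\le N/(\beta p^N)$.

If there is a large trap, then $\sum_x|\trap(x)|>K^2$. By Markov's inequality, this has probability at most
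\[
\frac{2^N}{K^2}\cdot\frac{N}{\beta p^N}=\frac{N4^{\sqrt N}}{\beta(2p)^N},
\]
and $2p=1+\alpha$.
\end{proof}

For small traps we use Harper's edge-isoperimetric inequality \cite{Harper}: a set of $k\ge1$ vertices of $\V$ is joined to its complement by at least $k(N-\log_2k)$ edges. Its short proof is recalled in the Appendix.

\begin{lemma}\label{le:small}
For all $N$ larger than a constant depending only on $\alpha$, and all $v\in\V$,
\[
\Prob(v\text{ lies in a small trap})\le2N^6p^{4N-8}.
\]
\end{lemma}

\begin{proof}
A trap is a connected subset of the hypercube. At most $N^{2k-2}$ connected sets of size $k$ contain $v$, because each is the range of a walk of $2k-2$ steps from $v$ around a spanning tree. By Harper's inequality, the probability that no arrow leaves a given set of size $k$ is at most $p^{k(N-\log_2k)}$. Hence
\[
\Prob(|\trap(v)|=k)\le a_k:=N^{2k-2}p^{k(N-\log_2k)}.
\]
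Since $(k+1)\log_2(k+1)-k\log_2k\le\log_2(k+1)+2$, for $k+1\le K$ we have
\begin{equation}\label{eq:ratio}
\frac{a_{k+1}}{a_k}\le N^2p^{N-\log_2(k+1)-2}\le N^2p^{\sqrt N-2}\le\frac12,
\end{equation}
once $N$ is large. Therefore $\sum_{4\le k\le K}a_k\le2a_4=2N^6p^{4N-8}$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{se:proof}

From every vertex, a directed path of fewer than $2^N$ steps leads to a PNE or a trap. By (b), the walk follows this path with probability at least $\kappa^{2^N}$, so $\min\{\tau^{(N)},\xi^{(N)}\}<\infty$ almost surely. Thus $\xi^{(N)}=\infty$ almost surely implies $\tau^{(N)}<\xi^{(N)}$, and
\[
\Prob\big(\tau^{(N)}\ge\xi^{(N)}\big)\le
\Prob(\mathbf X\text{ visits a small trap})+\Prob(\text{there is a large trap}).
\]
Lemma~\ref{le:large} bounds the second term. For the first, let $S$ range over the deterministic subsets of $\V$ with $4\le|S|\le K$. The event that $S$ is a trap is determined by the edges with an endpoint in $S$. Using Lemma~\ref{le:fresh} (summed over $u$) and then $T_S=\min_{v\in S}T_v$, we obtain
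\begin{align*}
\Prob(\mathbf X\text{ visits a small trap})
&\le\sum_S\Prob(S\text{ is a trap},\ T_S<\infty)\\
&=\sum_S\Prob(S\text{ is a trap})\,\Prob(T_S<\infty)\\
&\le\sum_{v\in\V}\Prob(T_v<\infty)\sum_{S\ni v}\Prob(S\text{ is a trap}).
\end{align*}
As distinct traps are disjoint, the inner sum is the probability that $v$ lies in a small trap. By Lemmas~\ref{le:range} and~\ref{le:small}, the last line is at most $2N^6p^{4N-8}/(\beta\kappa p^N)$. This proves \eqref{eq:main}.

Finally, $p<1<1+\alpha$, so for $\kappa=\kappa_1N^{-\kappa_2}$ both terms of \eqref{eq:main} decay exponentially in $N$ and are summable. The almost sure statement follows from the first Borel--Cantelli lemma. \qed

\begin{remark}
The same estimates recover the known bounds on the size of traps. Fix $m\ge4$ with $2p^m<1$. By \eqref{eq:ratio} and a union bound over $v$, a small trap with at least $m$ vertices exists with probability at most $2^{N+1}a_m=O\big(N^{2m-2}(2p^m)^N\big)$. Together with Lemma~\ref{le:large}, this shows that w.h.p.\ every trap has fewer than $m$ vertices, which is obtained in \cite{CNZ} through percolation. For $m=4$ the condition reads $\alpha<2^{3/4}-1$, the range treated in \cite{ACSZ}.
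\end{remark}

\section*{Appendix}

For completeness, we give the usual inductive proof of the form of Harper's inequality used above. Let $S\subseteq\V$ have $k\ge1$ vertices and span $e(S)$ edges. Exactly $Nk-2e(S)$ edges join $S$ to its complement, so we must show that $2e(S)\le k\log_2k$.

This is clear for $k=1$. For $k\ge2$, split $S$ according to a coordinate on which it is not constant, into parts of sizes $1\le a\le b$. The edges between the parts form a matching, so there are at most $a$ of them. By induction, $2e(S)\le a\log_2a+b\log_2b+2a$. It remains to note that
\[
k\log_2k-a\log_2a-b\log_2b
=a\log_2\Big(1+\frac ba\Big)+b\log_2\Big(1+\frac ab\Big)\ge2a,
\]
because $b\ge a$ and $\log_2(1+z)\ge z$ for $0\le z\le1$. \qed

\end{document}
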